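\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ct}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\scap}{\cap}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
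\numberwithin{equation}{section}

\begin{document}

\title[Bases and products for wonderful models]{A basis and a multiplication table for the cohomology of wonderful models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integer cohomology ring and the Chow ring of the wonderful model of any building set in any smooth variety. We give a decomposition indexed by admissible functions, a complete set of relations, and a closed formula for the product. Intersections may be disconnected and restriction maps need not be surjective. For toric arrangements this yields a monomial basis without the equal sign and well-connectedness hypotheses. The decomposition and the relations extend to singular fans that meet the subspaces of the layers along faces. We also find the exact condition under which the cohomology of a smooth compact model over such a fan is generated by divisors.
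\end{abstract}

\maketitle

\section{Introduction}
Fix a complex torus $T$ with character lattice $X^*(T)$, and let $V$ be the dual real vector space.

\begin{defn}
A \emph{layer} is a coset of a subtorus of $T$. It is cut out by equations $\chi=\phi(\chi)$, where $\chi$ runs through a saturated sublattice $\Gamma\subseteq X^*(T)$. We denote it by $\kk(\Gamma,\phi)$, and we write $V_\Gamma\subseteq V$ for the annihilator of $\Gamma$. A \emph{toric arrangement} $\arr$ is a finite set of layers different from $T$.
\end{defn}

De~Concini and Gaiffi~\cite{DG1} compactify the complement of $\arr$ by embedding $T$ in a toric variety $X_\Delta$ and blowing up a building set $\GG$ of closures of layers. Gaiffi, Papini and Siconolfi~\cite[Theorem~4.7]{GaPS} found a $\ZZ$-basis for the cohomology of the resulting model. Its elements are products $b\,m_f$ of a class $b$ from $X_\Delta$ and a monomial $m_f$ in the boundary divisors, whose exponent $f$ is an \emph{admissible function}. Their theorem has two hypotheses.
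\begin{itemize}
\item The fan $\Delta$ is smooth, complete and \emph{equal sign}: each $\Gamma$ that occurs has a basis of characters that do not change sign on any cone.
\item The building set is \emph{well-connected}: it contains the components of every disconnected intersection of its members.
\end{itemize}

Here we remove both hypotheses, and we describe the ring structure as well.
\begin{enumerate}
\item For every building set in every smooth variety, we decompose the integer cohomology and the Chow ring of the model along admissible functions and find all the relations (Theorem~\ref{thm:main}). The relations express that certain intersections are empty, or belong to one explicit family.
\item In the same generality, we give a closed formula for the product in terms of this decomposition (Theorem~\ref{thm:table}).
\item For toric arrangements we obtain a $\ZZ$-basis for every smooth complete fan in which the closures of the layers form an arrangement of subvarieties (Theorem~\ref{thm:toric}). Without that proviso the statement is false (Example~\ref{ex:cubic}).
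\item The decomposition and the relations also hold for singular or incomplete fans, provided that each $V_\Gamma$ meets each cone in a face (Theorem~\ref{thm:singular}). An essential arrangement of hypertori has a coarsest complete fan of this kind, so no resolution has to be chosen.
\item For smooth complete fans of this kind, we determine exactly when the elements $b\,m_f$ of~\cite{GaPS} form a basis (Theorem~\ref{thm:divisors}).
\end{enumerate}

\subsection{Some history of bases and presentations}
Wonderful models of subspace arrangements and their cohomology rings were introduced by De~Concini and Procesi~\cite{DP}. Monomial bases for these rings are due to Yuzvinsky~\cite{Yu} and Gaiffi~\cite{Ga}; see also~\cite{FY}. Li~\cite{Li1} extended the construction to arrangements of subvarieties.

In the toric case, the ring was presented in~\cite{DG2} under the two hypotheses above. Giordani, Pagaria and Siconolfi~\cite{GiPS} then removed well-connectedness from both the presentation and the basis, keeping the equal sign condition. They also freed Keel's presentation for a single blowup~\cite{Keel} from its surjectivity assumption. Our relations are modelled on theirs, and we use their notion of a nested set with a chosen component.

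For general ambient varieties, the strongest presentation known to us is that of Gallardo, Gonz\'alez-Anaya and Gonz\'alez~\cite{GGG}. It requires that all intersections be connected and that the Chow ring of the ambient variety surject onto that of each of them. We need neither assumption.

The additive structure in the smooth case should be credited to Li~\cite{Li2}. For connected intersections he decomposed the Chow groups and the motive of the model, and he wrote down the projections onto the summands. Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:dual} are direct extensions of his results. We prove them because we need disconnected intersections and, for the former, an argument that survives on singular varieties. Our induction by deletion and restriction has been used in~\cite{DG2,GaPS,GiPS,GGG}. Iterated constant terms are a classical tool for hyperplane arrangements~\cite{Sz}, and for the maximal building set of a hyperplane arrangement the intersection numbers were computed by Eur~\cite{Eur}.

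\subsection{Structure of this paper}
Section~\ref{sec:models} describes the models and sets up the induction. Section~\ref{sec:ring} introduces the generators and checks the relations. Section~\ref{sec:main} contains the main theorem and the product formula. Section~\ref{sec:toric} treats toric arrangements.

\section{Brief description of the models}\label{sec:models}
Until the end of Section~\ref{sec:main}, $X$ is a smooth variety over an algebraically closed field. Varieties are irreducible, intersections are scheme-theoretic, and \emph{component} means connected component. We write $\scap S$ for the intersection of a set $S$ of subvarieties, with $\scap\emptyset=X$.

\begin{defn}
An \emph{arrangement of subvarieties} is a finite set $\Lambda$ of smooth closed subvarieties $L\subsetneq X$ such that any two meet in a disjoint union, possibly empty, of members of $\Lambda$.

A subset $\GG\subseteq\Lambda$ is a \emph{building set} if the following holds for every $L\in\Lambda$. Let $F_1,\dots,F_r$ be the minimal members of $\GG$ containing $L$, called the \emph{factors} of $L$. Then $L$ is a component of $F_1\cap\dots\cap F_r$, and $\codim L=\sum_i\codim F_i$.
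\end{defn}

In particular the factors are transversal along $L$. Since $\Lambda$ consists of the components of the intersections of members of $\GG$, we usually mention only $\GG$. If we remove from $X$ the members of $\Lambda$ that miss a given point, all intersections become connected. Local statements may therefore be checked in that case.

\begin{defn}
A \emph{pair} $(S,W)$ consists of a subset $S\subseteq\GG$ and a component $W$ of $\scap S$. It is \emph{nested} if, for every antichain $K\subseteq S$ with $|K|\ge2$, the component of $\scap K$ containing $W$ does not belong to $\GG$. We write $(S,W)\le(U,L)$ if $S\subseteq U$ and $L\subseteq W$.

Let $(S,W)$ be nested and $G\in S$. Let $M$ be the component containing $G$ of $\scap\{B\in S\mid B\supsetneq G\}$. We denote by $N_{S,G}$ the normal bundle of $G$ in $M$, and by $d_S(G)$ its rank.
\end{defn}

A pair below a nested pair is nested. We have $d_S(G)\geq1$: if $M=G$, the minimal members of $\{B\in S\mid B\supsetneq G\}$ would be a forbidden antichain.

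\begin{exam}\label{ex:run}
In $X=\PP^4$ consider the closures of two layers,
\[
G_1=\{x_0x_1=x_2x_3,\ x_4=x_0\},\qquad G_2=\{x_0=x_1,\ x_2=x_3\}.
\]
The quadric surface $G_1$ and the plane $G_2$ meet transversally in the two points $p_\pm=[1:1:\pm1:\pm1:1]$. Thus $\GG=\{G_1,G_2\}$ is a building set, and all five pairs are nested. The fan is not equal sign, $\GG$ is not well-connected, and $H^2(X)\to H^2(G_1)$ is not surjective.
\end{exam}

\begin{lemma}\label{lem:factors}
Let $(K,L)$ be a pair with $K\ne\emptyset$, and let $F_1,\dots,F_r$ be the factors of $L$. The sets $K_i=\{G\in K\mid G\supseteq F_i\}$ are non-empty and partition $K$, and $F_i$ is a component of $\scap K_i$. If $(K,L)$ is nested and $K$ is an antichain, then $K=\{F_1,\dots,F_r\}$.
\end{lemma}
\begin{proof}
Each $G\in K$ contains a factor. It contains only one, because the tangent spaces of two factors at a point of $L$ span that of $X$. Let $L_i$ be the component of $\scap K_i$ containing $F_i$. Then $L$ is a component of $\bigcap_i L_i$, so
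\[
\codim L\le\sum\codim L_i\le\sum\codim F_i=\codim L .
\]
Hence $L_i=F_i$ and $K_i\neq\emptyset$. Under the last hypothesis each $K_i$ must have a single element, which is then $F_i$.
\end{proof}

All our inductions are on $(\dim X,|\GG|)$, ordered lexicographically, and the case $\GG=\emptyset$ is always trivial. For the inductive step we fix a member $Z\in\GG$ that is maximal for inclusion, and we put
\[
\GG'=\GG\setminus\{Z\},\qquad \GG''=\{\text{components of }G\cap Z\mid G\in\GG'\}.
\]
Objects attached to $\GG'$ and $\GG''$ carry one and two primes respectively.

\begin{lemma}\label{lem:delres}
\leavevmode
\begin{enumerate}
\item $\GG'$ is a building set in $X$, and $\GG''$ is a building set in $Z$.
\item Each $H\in\GG''$ lies in a smallest member $\lambda(H)$ of $\GG'$, and $H$ is a component of $\lambda(H)\cap Z$. Either $\lambda(H)=H$, or $\lambda(H)$ and $Z$ are the factors of $H$.
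\item The nested pairs of $\GG'$ are the nested pairs $(S,W)$ of $\GG$ with $Z\notin S$.
\item The map $(S'',W)\mapsto(S,W)$, where $S=\lambda(S'')\cup\{Z\}$, is an isomorphism from the poset of nested pairs of $\GG''$ to the poset of nested pairs of $\GG$ that contain $Z$. The map $\lambda$ is an order embedding on $S''$, and $N_{S'',H}\simeq N_{S,\lambda(H)}|_H$ for $H\in S''$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L$ be a component of $\scap K$, with $\emptyset\neq K\subseteq\GG'$. By Lemma~\ref{lem:factors} each factor of $L$ lies in a member of $K$, so it differs from $Z$. Hence $\GG'$ is building.

Now let $L\in\Lambda$ with $L\subsetneq Z$, and number its factors so that $F_1\subseteq Z$. For each $F_i\ne Z$, let $F_i''$ be the component of $F_i\cap Z$ containing $L$. For $i\geq2$ the factor $F_i$ is transversal to $F_1$, hence to $Z$, along $L$. So the codimensions of the $F_i''$ in $Z$ add up to that of $L$, and $L$ is a component of their intersection. In particular the $F_i''$ are pairwise incomparable. Every member of $\GG''$ containing $L$ contains one of them, so they are the factors of $L$ in $\GG''$.

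(2) If $H\in\GG$, take $\lambda(H)=H$. Otherwise $H$ is a component of $G\cap Z$ with $G\not\subseteq Z$, and the pair $(\{G,Z\},H)$ is nested. By Lemma~\ref{lem:factors} the factors of $H$ are $G$ and $Z$. Take $\lambda(H)=G$.

(3) A component of the intersection of an antichain with two or more elements is never the maximal member $Z$.

(4) We work near a point of $W$, so that intersections are connected. Then $H=\lambda(H)\cap Z$. Hence $\lambda$ is an order embedding, and $\scap S''=\scap S$. Every nested $S$ containing $Z$ has the stated form: for $G\in S\setminus\{Z\}$, either $G\subset Z$ or $G\cap Z\notin\GG$, and in both cases $\lambda(G\cap Z)=G$.

Suppose that $S$ is nested. Let $K''\subseteq S''$ be an antichain with $|K''|\ge2$, and suppose $H=\scap K''\in\GG''$. By Lemma~\ref{lem:factors}, the factors of $H$ in $\GG$ are the minimal members of $\lambda(K'')\cup\{Z\}$. These include all of $\lambda(K'')$, which contradicts (2). So $S''$ is nested.

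Conversely, suppose that $S''$ is nested. Let $K\subseteq S$ be an antichain with $|K|\geq2$, and suppose $F=\scap K\in\GG$. The antichain $\lambda^{-1}(K\setminus\{Z\})$ has intersection $F\cap Z\in\GG''$, so it has a single element $H$. Then $K=\{\lambda(H),Z\}$ and $H=F\in\GG$. This gives $\lambda(H)=H\subset Z$, a contradiction. So $S$ is nested.

Finally, let $G=\lambda(H)$, and let $M$ and $M''$ be the varieties that define $N_{S,G}$ and $N_{S'',H}$. Then $M''$ is a component of $M\cap Z$. If $G=H$, then $M''=M$. Otherwise $G$, and hence $M$, is transversal to $Z$ along $H$. In both cases the normal bundles agree.
\end{proof}

By induction, parts (3) and (4) give
\begin{equation}\label{eq:codim}
\codim W=\sum_{G\in S}d_S(G)
\end{equation}
for every nested pair $(S,W)$. Suppose that $G$ is minimal in $S$. Put $S_0=S\setminus\{G\}$, and let $W_0$ be the component of $\scap S_0$ containing $W$. Since $W$ is a component of $G\cap W_0$, the natural map $N_{W/W_0}\to N_{S,G}|_W$ is injective on fibres. Removing $G$ does not change the other numbers $d_S(B)$, so the ranks agree by~\eqref{eq:codim}. Therefore
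\begin{equation}\label{eq:normal}
N_{W/W_0}\simeq N_{S,G}|_W .
\end{equation}

The \emph{wonderful model} $Y=Y(X,\GG)$ is the closure of $X\setminus\bigcup\GG$ in the product of the blowups of $X$ along the members of $\GG$. Let $\pi\colon Y\to X$ be the projection. The following theorem is local on $X$, so it applies to disconnected intersections too.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{Li1}}]\label{thm:li}
The model $Y$ is smooth, and it is the blowup of the product of the ideals $I_G$, $G\in\GG$. It is also obtained by blowing up the proper transforms of the members of $\GG$, in any order refining inclusion, and all these centres are smooth. Let $D_G\subset Y$ be the proper transform of the exceptional divisor produced by $G$. The $D_G$ are smooth, they meet transversally, and their union is $\pi^{-1}(\bigcup\GG)$.
\end{thm}

The centres that precede $H$ miss its generic point. So the valuation defined by $D_H$ is the order of vanishing along $H$, and
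\begin{equation}\label{eq:ideal}
I_G\,\OO_Y=\OO_Y\Big(-\sum_{H\in\GG,\,H\subseteq G}D_H\Big).
\end{equation}
Put $D_S=\bigcap_{G\in S}D_G$. For a pair $(S,W)$ let $D_{S,W}=D_S\cap\pi^{-1}(W)$, an open and closed part of $D_S$. It comes with maps $j_{S,W}\colon D_{S,W}\to Y$ and $p_{S,W}\colon D_{S,W}\to W$. We drop the subscripts when they are clear.

\begin{prop}\label{prop:geometry}
Let $Y'=Y(X,\GG')$ and $Y''=Y(Z,\GG'')$.
\begin{enumerate}
\item $Y''$ is the proper transform of $Z$ in $Y'$, and $Y$ is the blowup $\rho\colon Y\to Y'$ of $Y''$, with exceptional divisor $q\colon D_Z\to Y''$. For $G\in\GG'$ we have
\[
\rho^*D'_G=D_G,\qquad D'_G|_{Y''}=\sum_{\lambda(H)=G}D''_H,
\]
and the summands are disjoint. In particular $Y''$ is transversal to every $D'_S$.
\item $D_{S,W}$ is empty unless $(S,W)$ is nested. For a nested pair, $D_{S,W}$ equals $\rho^{-1}(D'_{S,W})$ if $Z\notin S$, and $q^{-1}(D''_{S'',W})$ if $Z\in S$.
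\item $N_{Y''/Y'}\simeq(\pi'')^*N_{Z/X}\otimes\OO(-B)|_{Y''}$, where $B=\sum_{H\subsetneq Z}D'_H$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The proper transform of $Z$ is the blowup of $\prod_{G\in\GG'}I_G\OO_Z$. Each $I_G\OO_Z$ is the product of the ideals of the components of $G\cap Z$, and repeating a factor does not change a blowup. So the proper transform is $Y''$. Theorem~\ref{thm:li}, with $Z$ taken last, describes $\rho$. Since $Z\not\subseteq G$, the centre $Y''$ does not lie in $D'_G$, and hence $\rho^*D'_G=D_G$. Restricting~\eqref{eq:ideal} from $Y'$ to $Y''$ gives
\[
\sum_{G_1\in\GG',\,G_1\subseteq G}D'_{G_1}|_{Y''}=\sum_{H\in\GG'',\,H\subseteq G}D''_H .
\]
Now $H\subseteq G$ if and only if $\lambda(H)\subseteq G$, so M\"obius inversion gives the second formula. Its summands lie over distinct components of $G\cap Z$. Transversality follows because the $D''_H$ meet transversally in $Y''$.

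(2) If $Z\notin S$, use (1), Lemma~\ref{lem:delres}(3) and induction. If $Z\in S$, then $D_S=q^{-1}(Y''\cap D'_{S\setminus\{Z\}})$. Let $S''$ consist of the components containing $W$ of the intersections $G\cap Z$, for $G\in S\setminus\{Z\}$. By (1), the part of $Y''\cap D'_{S\setminus\{Z\}}$ over $W$ is $D''_{S'',W}$ if $\lambda(S'')=S\setminus\{Z\}$, and is empty otherwise. Apply induction and Lemma~\ref{lem:delres}(4).

(3) Write $I_Z\OO_{Y'}=J\cdot\OO(-B)$ for an ideal $J$. By~\eqref{eq:ideal} we have $J\OO_Y=\OO(-D_Z)$, so $J\subseteq I_{Y''}$. This gives a map
\[
(\pi'')^*N_{Z/X}^\vee\otimes\OO(B)|_{Y''}\longrightarrow N_{Y''/Y'}^\vee .
\]
Its image at a point $y$ is a space of linear forms without common zeros on the projective space $q^{-1}(y)$. So the map is surjective, and the two bundles have the same rank.
\end{proof}

\section{Presentation of the cohomology ring}\label{sec:ring}
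We write $A^*$ for the Chow ring or, over $\CC$, for singular cohomology with integer coefficients. We use four standard facts about smooth varieties.
\begin{enumerate}
\item[(F1)] Pullbacks and proper pushforwards are functorial, satisfy the projection formula, and commute in transversal squares.
\item[(F2)] Let $e\colon E\to M$ be a smooth divisor. Then $e^*e_*b=c_1(\OO(E))\,b$. If $\varphi\colon M'\to M$ pulls $E$ back to a sum of smooth divisors $e_i\colon E_i\to M'$, then $\varphi^*e_*b=\sum_i e_{i*}(\varphi|_{E_i})^*b$.
\end{enumerate}
For the other two, let $\beta\colon\widetilde M\to M$ be the blowup of a smooth subvariety $\iota\colon W\to M$ with normal bundle $N$ of rank $d$. Let $e\colon E\to\widetilde M$ be the exceptional divisor, $q\colon E\to W$ its projection, and $\xi=c_1(\OO(E))|_E$.
\begin{enumerate}
\item[(F3)] Every class on $\widetilde M$ is uniquely of the form $\beta^*y_0+\sum_{k=1}^{d-1}e_*(\xi^{k-1}q^*y_k)$, with $y_0\in A^*(M)$ and $y_k\in A^*(W)$ for $k\geq1$.
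\item[(F4)] $\beta^*\iota_*a=\sum_{k=1}^d e_*\big((-\xi)^{k-1}q^*(a\,c_{d-k}(N))\big)$ for $a\in A^*(W)$.
\end{enumerate}
For Chow rings see~\cite[Chapters~6 and~8]{Fu}, in particular Proposition~6.7. In cohomology, (F4) is the clean intersection formula~\cite[Proposition~3.3]{Qu}. The arguments for (F2) and (F3) in cohomology are recalled in the proof of Theorem~\ref{thm:singular}.

For $f\colon\GG\to\NN$ put $t^f=\prod_G t_G^{f(G)}$. Let $\one_S$ be the indicator function of $S$, and put
\[
t_S=t^{\one_S},\qquad z_G=\sum_{H\in\GG,\,H\subseteq G}t_H .
\]

\begin{defn}
Let
\[
\RR=\bigoplus_{f\colon\GG\to\NN}A^*(\scap\supp f)\,t^f ,
\]
with product $(a\,t^f)(b\,t^g)=ab\,t^{f+g}$, where $a$ and $b$ are restricted to $\scap\supp(f+g)$. Each $t_G$ has the degree of a divisor.
\end{defn}

A class on a component $W$ of $\scap S$ is regarded as a class on $\scap S$, equal to zero on the other components. It can be restricted to any smaller intersection, and we do so without comment. Thus $a\,t^f\in\RR$ makes sense whenever $a\in A^*(W)$ and $\scap\supp f\subseteq\scap S$.

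Let $\tau_G\in A^*(Y)$ be the class of $D_G$, and let $\zeta_G=\sum_{H\subseteq G}\tau_H$. Define $\Phi\colon\RR\to A^*(Y)$ by
\[
\Phi(a\,t^f)=j_*\big(p^*a\cdot\tau^{f-\one_S}\big),\qquad S=\supp f,
\]
where $j\colon D_S\to Y$ and $p\colon D_S\to\scap S$. If $a$ is the restriction of $b\in A^*(X)$, this is the ordinary monomial $\pi^*b\cdot\tau^f$.

The boundary divisors meet transversally. So (F1) and (F2) show that, for every $U\subseteq\GG$,
\begin{equation}\label{eq:restrict}
\Phi(a\,t^f)|_{D_U}=(D_{S\cup U}\hookrightarrow D_U)_*\big(p^*a\cdot\tau^{f+\one_U-\one_{S\cup U}}\big).
\end{equation}
By the projection formula it follows that $\Phi$ is a ring homomorphism.

\begin{defn}\label{def:relations}
Let $\II\subseteq\RR$ be the ideal generated by the following elements.
\begin{enumerate}
\item[(R1)] The elements $a\,t_S$, where $(S,W)$ is a pair that is not nested and $a\in A^*(W)$.
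\item[(R2)] The elements
\[
F(S,W,G,a)=(\iota_*a)\,t_{S_0}+\sum_{k=1}^{d}a\,c_{d-k}(N_{S,G})\,(-z_G)^k\,t_{S_0},
\]
where $(S,W)$ is nested, $G$ is minimal in $S$, and $a\in A^*(W)$. Here $d=d_S(G)$, $S_0=S\setminus\{G\}$, and $\iota$ is the inclusion of $W$ in a component $W_0$ of $\scap S_0$.
\end{enumerate}
\end{defn}

The sum in (R2) lies in $\RR$ because each of its monomials contains $t_{S_0}$ and some $t_H$ with $H\subseteq G$.

\begin{prop}\label{prop:relations}
The ideal $\II$ lies in the kernel of $\Phi$.
\end{prop}
\begin{proof}
For (R1) use Proposition~\ref{prop:geometry}(2). For (R2) let $D=D_{S_0,W_0}$, with its map $p\colon D\to W_0$. Since $G$ is minimal in $S$, no $H\subseteq G$ belongs to $S_0$. Hence
\[
E_H=D_H\cap D\cap\pi^{-1}(W)
\]
is a smooth divisor in $D$, possibly empty. Call its inclusion $e_H$.

Now $W$ is a component of $G\cap W_0$. By~\eqref{eq:ideal}, the scheme $p^{-1}(W)$ is therefore the divisor $\sum_{H\subseteq G}E_H$, and the class of this divisor restricts to $\zeta_G$ on each $E_H$. So $p$ lifts to the blowup of $W_0$ along $W$, and the exceptional divisor pulls back to $\sum_H E_H$. Pull back (F4) along this lift, using (F2) and~\eqref{eq:normal}:
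\[
p^*\iota_*a=\sum_{H\subseteq G}\ \sum_{k=1}^d e_{H*}\big((-\zeta_G)^{k-1}p^*(a\,c_{d-k}(N_{S,G}))\big).
\]
Pushing this identity forward to $Y$ gives
\[
\Phi\big((\iota_*a)\,t_{S_0}\big)=\sum_{k=1}^d\Phi\big(a\,c_{d-k}(N_{S,G})\,z_G(-z_G)^{k-1}t_{S_0}\big),
\]
which says that $\Phi(F(S,W,G,a))=0$.
\end{proof}

\begin{rmk}
Suppose that intersections are connected and that all restrictions from $A^*(X)$ are surjective. Then $\RR$ is a quotient of $A^*(X)[t_G\mid G\in\GG]$, and (R2) is a multiple of a Chern polynomial evaluated at $-z_G$. This is the form of the relations in~\cite{DG2,GGG}.
\end{rmk}

\begin{exam}[Example~\ref{ex:run}, continued]
Write $t_i=t_{G_i}$. There are no relations (R1). The relations (R2) are
\[
\iota_*a-a\,c_1(N_{G_i/X})\,t_i+a\,t_i^2\quad(a\in A^*(G_i)),
\]
together with $[\mathrm{pt}]\,t_2+1_{p_\pm}t_1^2t_2$ and $[\mathrm{pt}]\,t_1+1_{p_\pm}t_1t_2^2$. Here $1_{p_\pm}$ is the unit of $A^*(p_\pm)$.
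\end{exam}

\section{Main theorem}\label{sec:main}
\begin{defn}
Let $f\colon\GG\to\NN$ have support $S$, and let $W$ be a component of $\scap S$. We call $(f,W)$ \emph{admissible} if $(S,W)$ is nested and $f(G)<d_S(G)$ for every $G\in S$. In particular $(0,X)$ is admissible.
\end{defn}

\begin{thm}\label{thm:main}
Let $\GG$ be any building set in a smooth variety $X$, and let $Y=Y(X,\GG)$.
\begin{enumerate}
\item The map $\Phi$ restricts to an isomorphism of graded groups
\[
\bigoplus_{(f,W)\ \mathrm{admissible}}A^*(W)\,t^f\ \xrightarrow{\ \sim\ }\ A^*(Y).
\]
\item The map $\Phi$ induces an isomorphism of graded rings $\RR/\II\simeq A^*(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
\noindent\textbf{The decomposition.}
We use induction, with $Z$ as in Section~\ref{sec:models} and $c=\codim Z$. Let $e\colon D_Z\to Y$ be the inclusion and $\xi=\tau_Z|_{D_Z}$.

By Lemma~\ref{lem:delres}(3), the admissible $(f,W)$ with $f(Z)=0$ are exactly the admissible $(f,W)$ of $\GG'$. For these, Proposition~\ref{prop:geometry} and (F1) give
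\begin{equation}\label{eq:ind1}
\Phi(a\,t^f)=\rho^*\Phi'(a\,t^f).
\end{equation}

Now suppose $f(Z)=k>0$ and $S=\supp f$. We have $d_S(Z)=c$, so $1\le k\le c-1$. For each such $k$, Lemma~\ref{lem:delres}(4) matches the admissible $(f,W)$ bijectively with the admissible $(f'',W)$ of $\GG''$, by $f''(H)=f(\lambda(H))$ for $H\in S''$.

Let $H\in S''$. The components of $\lambda(H)\cap Z$ other than $H$ miss $W$. Hence Proposition~\ref{prop:geometry}(1) gives
\begin{equation}\label{eq:classes}
\tau_{\lambda(H)}=q^*\tau''_H\quad\text{and}\quad\zeta_{\lambda(H)}=q^*\zeta''_H\quad\text{on }D_{S,W}=q^{-1}(D''_{S'',W}).
\end{equation}
Therefore
\begin{equation}\label{eq:ind2}
\Phi(a\,t^f)=e_*\big(\xi^{k-1}q^*\Phi''(a\,t^{f''})\big).
\end{equation}
Part (1) follows from~\eqref{eq:ind1}, \eqref{eq:ind2}, the inductive hypothesis and (F3) for $\rho$.

\medskip\noindent\textbf{The relations are complete.}
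By part (1) and Proposition~\ref{prop:relations}, it suffices to show that the admissible terms span $\RR/\II$.

Order $\GG$ totally, refining inclusion. Compare two functions by their values at the last member where they differ. This is a well-ordering, compatible with addition. The leading term of $F(S,W,G,a)$ is $(-1)^d a\,t_G^d\,t_{S_0}$.

Consider a term $a\,t^f$, with $S=\supp f$ and $a\in A^*(W)$, such that $(f,W)$ is not admissible. If $(S,W)$ is not nested, the term is a multiple of (R1). Otherwise there is $G\in S$ with $f(G)\ge d=d_S(G)$. We exhibit an element of $\II$ with leading term $\pm a\,t^f$.

\noindent\underline{Case 1: $G$ is minimal in $S$.} Multiply $F(S,W,G,a)$ by $t^f/(t_G^d\,t_{S_0})$.

\noindent\underline{Case 2: $G$ is not minimal in $S$.} Let $S_1=\{B\in S\mid B\supseteq G\}$. The pair $(S_1,G)$ is nested, $G$ is minimal in $S_1$, and $d_{S_1}(G)=d$. Put $t^g=t^f/(t_G^d\,t_{S_1\setminus\{G\}})$. The support of $g$ still contains all the minimal members of $S$, so $\scap\supp g=\scap S$ and $a\,t^g\in\RR$. Multiply $F(S_1,G,G,1)$ by $a\,t^g$.

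In both cases $a\,t^f$ is congruent modulo $\II$ to a sum of terms with smaller exponents. Induction on $f$ completes the proof.
\end{proof}

The proof gives an algorithm for multiplying two admissible terms. We now compute its outcome in closed form. For a nested pair $(S,W)$ and $G\in S$, put $d=d_S(G)$ and
\[
P_{S,G}=\sum_{k=0}^{d}c_{d-k}(N_{S,G})(-z_G)^k\in A^*(G)[t_H\mid H\subseteq G].
\]
As a polynomial in $t_G$, it has degree $d$ and leading coefficient $\pm1$. Let $P_{S,G}^{(k)}$ be the sum of the terms of $t_G^{-k}P_{S,G}$ in which $t_G$ has positive exponent. For an admissible $(f,W)$ with support $S$, put
\[
Q_f=\prod_{G\in S}P_{S,G}^{(f(G))}\in A^*(W)[t_G\mid G\in\GG].
\]
This polynomial is divisible by $t_S$.

Let $(U,L)$ be a nested pair. To \emph{specialize} at $(U,L)$ means to set $t_G=0$ for $G\notin U$ and to restrict the remaining coefficients to $L$. This applies to elements of $\RR$, and to polynomials with coefficients in $A^*(W)$ for $W\supseteq L$. For a product $R$ of such objects, define
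\[
\ct{R}{U,L}=\CT\frac{R}{\prod_{G\in U}P_{U,G}}\in A^*(L).
\]
Here every factor is specialized at $(U,L)$, each $1/P_{U,G}$ is expanded in descending powers of $t_G$, and $\CT$ is the constant term in all the variables. The coefficients of $1/P_{U,G}$ are polynomials in the $t_H$ with $H\subsetneq G$. So this is a finite computation: one can eliminate one variable at a time, always choosing a maximal remaining $G$.

Let $\kappa_{f,W}\colon A^*(Y)\to A^*(W)$ be the coordinates defined by Theorem~\ref{thm:main}(1). Write $\iota_{L,W}$ for the inclusion $L\subseteq W$.

\begin{thm}\label{thm:table}
Let $(f,W)$ be admissible, with support $S$. For every $r\in\RR$,
\[
\kappa_{f,W}(\Phi(r))=\sum_{(U,L)\ge(S,W)}(-1)^{|U|-|S|}\,(\iota_{L,W})_*\ct{r\,Q_f}{U,L},
\]
where the sum is over nested pairs. Taking $r=ab\,t^{g+h}$ gives the coordinates of the product $\Phi(a\,t^g)\,\Phi(b\,t^h)$.
\end{thm}

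The theorem is the combination of the next two lemmas. Both rest on one computation. Let $P=P_{\{Z\},Z}$. By Proposition~\ref{prop:geometry}(3), substituting $\tau'_H$ for $t_H$, for all $H\subsetneq Z$, turns $P$ into $\sum_k c_{c-k}(N_{Y''/Y'})(-t_Z)^k$. The class $q_*((-\xi)^{m-1})$ is the Segre class $s_{m-c}(N_{Y''/Y'})$, and the total Segre class is the inverse of the total Chern class. So, with the same substitution,
\begin{equation}\label{eq:segre}
q_*(\xi^{m-1})=-\CT_{t_Z}(t_Z^m/P)\qquad(m\geq1).
\end{equation}

\begin{lemma}[cf.\ {\cite[Theorem~3.2]{Li2}}]\label{lem:dual}
Let $(f,W)$ be admissible, with support $S$. For every $y\in A^*(Y)$,
\[
\kappa_{f,W}(y)=(-1)^{|S|}(p_{S,W})_*\big(j_{S,W}^*y\cdot(Q_f/t_S)(\tau)\big).
\]
\end{lemma}
\begin{proof}
Write $y=\rho^*y_0+\sum_{k=1}^{c-1}e_*(\xi^{k-1}q^*y_k)$. Then $y_0=\rho_*y$, and $e^*y=\sum_{m=0}^{c-1}\xi^mq^*y_m$, where $y_0$ is restricted to $Y''$.

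We have $P^{(k)}=t_Z^{-k}(P-P_{\le k})$, where $P_{\le k}$ has degree at most $k$ in $t_Z$. Hence $\CT_{t_Z}(t_Z^mP^{(k)}/P)=\delta_{mk}$ for $0\le m<c$. By~\eqref{eq:segre},
\begin{equation}\label{eq:yk}
y_k=-q_*\big(e^*y\cdot(P^{(k)}/t_Z)(\tau)\big)\qquad(1\le k<c).
\end{equation}

If $f(Z)=0$, then $\kappa_{f,W}(y)=\kappa'_{f,W}(\rho_*y)$ by~\eqref{eq:ind1}. The polynomial $Q_f$ does not involve $t_Z$, and $\rho$ is transversal to $D'_{S,W}$. The claim follows by induction and (F1).

If $f(Z)=k>0$, then $\kappa_{f,W}(y)=\kappa''_{f'',W}(y_k)$ by~\eqref{eq:ind2}. Each factor $P^{(f(G))}_{S,G}/t_G$ is a universal polynomial in $t_G$, $z_G$ and the Chern classes of $N_{S,G}$. So~\eqref{eq:classes} and Lemma~\ref{lem:delres}(4) give, on $D_{S,W}$,
\[
(Q_f/t_S)(\tau)=(P^{(k)}/t_Z)(\tau)\cdot q^*\big((Q_{f''}/t_{S''})(\tau'')\big).
\]
The claim follows by induction, \eqref{eq:yk} and (F1).
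\end{proof}

\begin{lemma}\label{lem:push}
Let $(S,W)$ be nested, $r\in\RR$ and $Q\in A^*(W)[t_G\mid G\in\GG]$. Then
\[
(p_{S,W})_*\big(j_{S,W}^*\Phi(r)\cdot Q(\tau)\big)=\sum_{(U,L)\ge(S,W)}(-1)^{|U|}(\iota_{L,W})_*\ct{r\,Q\,t_S}{U,L},
\]
where the sum is over nested pairs.
\end{lemma}
\begin{proof}
\noindent\underline{Reduction.} For a given $\GG$, it is enough to treat the case where $r=1$ and $Q$ is a monomial in the $t_G$ with $G\in S$. Indeed, let $r=a\,t^g$ and $Q=b\,t^h$. Put $S_1=S\cup\supp(g+h)$ and $m=g+h+\one_S-\one_{S_1}$. By~\eqref{eq:restrict} and (F1), the left side equals
\[
\sum_{W_1}(\iota_{W_1,W})_*\big(ab\cdot(p_{S_1,W_1})_*\tau^m\big),
\]
summed over the nested pairs $(S_1,W_1)\ge(S,W)$. On the right side we have $r\,Q\,t_S=ab\,t^mt_{S_1}$. Only pairs with $U\supseteq S_1$ contribute, and each of them lies above exactly one $(S_1,W_1)$. So the identity follows from the special case for the pairs $(S_1,W_1)$.

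\noindent\underline{Inductive step.} Let $r=1$ and $Q\,t_S=t^g$, with $\supp g=S$.

Suppose $Z\notin S$. The map $D_{S,W}\to D'_{S,W}$ is a blowup along a transversal centre, so the left side is the same as for $\GG'$. On the right side the terms with $Z\in U$ vanish, because $t_Z$ occurs only in $1/P$, with negative exponents. The other terms are those of $\GG'$.

Suppose $Z\in S$, and put $R=\CT_{t_Z}(t_Z^{g(Z)}/P)$. This is a polynomial in the $t_H$ with $H\in\GG$ and $H\subsetneq Z$. Such an $H$ belongs to $\GG''$ and satisfies $\lambda(H)=H$ and $\tau'_H|_{Y''}=\tau''_H$. By~\eqref{eq:classes}, \eqref{eq:segre} and the inductive hypothesis for $\GG''$, the left side equals
\[
-(p''_{S'',W})_*\big((t^{g''-\one_{S''}}R)(\tau'')\big)=\sum_{(U'',L)\ge(S'',W)}(-1)^{|U''|+1}(\iota_{L,W})_*\ct{t^{g''}R}{U'',L}.
\]
By Lemma~\ref{lem:delres}(4), these pairs correspond to the nested pairs $(U,L)\geq(S,W)$. After specialization, renaming $t_H$ as $t_{\lambda(H)}$ turns $P_{U'',H}$ into $P_{U,\lambda(H)}$. So $\ct{t^{g''}R}{U'',L}$ is $\ct{t^g}{U,L}$, computed by eliminating $t_Z$ first.
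\end{proof}

\begin{exam}[Example~\ref{ex:run}, continued]
Let $h$ be the hyperplane class, and let $\ell_1,\ell_2$ be the classes of the rulings of $G_1$. A basis of $H^*(Y,\ZZ)$ is the image under $\Phi$ of
\[
1,h,\dots,h^4;\qquad t_1,\ \ell_1t_1,\ \ell_2t_1,\ [\mathrm{pt}]t_1;\qquad t_2,\ ht_2,\ h^2t_2;\qquad 1_{p_\pm}t_1t_2 .
\]
The even Betti numbers are $1,3,6,3,1$. For the square of $1_{p_+}t_1t_2$, only the pair $(\GG,p_+)$ contributes to Theorem~\ref{thm:table}, and the result is $h^4$.
\end{exam}

\section{The case of toric arrangements}\label{sec:toric}
From now on the ground field is $\CC$ and $A^*=H^*(-,\ZZ)$.

\subsection{Arbitrary smooth fans}
\begin{thm}\label{thm:toric}
Let $\arr$ be a toric arrangement and $\Delta$ a smooth complete fan. Suppose that the components of the intersections of the closures of the layers, possibly together with some closures of $T$-orbits, form an arrangement of subvarieties $\Lambda$ in $X_\Delta$. Let $\GG$ be any building set for $\Lambda$.

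Then every $W\in\Lambda\cup\{X_\Delta\}$ is a smooth complete toric variety. If $\Theta(W)$ is a $\ZZ$-basis of $H^*(W)$, then
\[
\{\Phi(\theta\,t^f)\mid (f,W)\text{ admissible},\ \theta\in\Theta(W)\}
\]
is a $\ZZ$-basis of $H^*(Y(X_\Delta,\GG))$. Products are given by Theorem~\ref{thm:table}.
\end{thm}
\begin{proof}
The closure of a coset of a subtorus $T_1$ has finitely many $T_1$-orbits, because its normalization is a toric variety. Each of these is a coset of a subtorus inside a $T$-orbit. So every intersection under consideration is a finite union of such cosets. A component $W$ is smooth, hence irreducible, so it is the closure of one of them. Thus $W$ is a smooth complete toric variety, and its cohomology is free~\cite[Section~5.2]{FuT}. Now apply Theorem~\ref{thm:main}.
\end{proof}

If $\Delta$ is projective, $\Theta(W)$ can be made of monomials too. Choose a generic vector in the space of the fan of $W$. For each maximal cone, expand the vector in the generators of the cone, and multiply the divisor classes of the rays with negative coefficient. These products form a basis~\cite[Section~5.2]{FuT}.

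The definition of $Y$ makes sense for any fan, but some hypothesis on the closures is necessary.

\begin{exam}\label{ex:cubic}
Let $G\subset\PP^4$ be the closure of the layer $\{[1:s:s^2:s^3:u]\}$. It is the cone over a twisted cubic. Let $Y$ be the blowup of $G$. Admissible functions would predict $H^*(Y)\simeq H^*(\PP^4)\oplus H^{*-2}(G)$, and hence Euler characteristic $5+3=8$.

The ideal of $G$ is generated by $x_0x_2-x_1^2$, $x_1x_3-x_2^2$ and $x_0x_3-x_1x_2$. These quadrics are algebraically independent, since their differentials are independent at $(1,0,0,1)$. So the fibre of $Y$ over the vertex is $\PP^2$. Over the other points of $G$ it is $\PP^1$. The Euler characteristic of $Y$ is therefore $(5-3)+2\cdot2+3=9$.
\end{exam}

\subsection{Adapted fans, smooth or singular}
\begin{defn}
A fan $\Delta$ is \emph{adapted} to $\arr$ if $V_\Gamma\cap\sigma$ is a face of $\sigma$, for every $\kk(\Gamma,\phi)\in\arr$ and every $\sigma\in\Delta$.
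\end{defn}

The same then holds for all components of intersections of layers. This is the usual condition for closures to meet orbits properly, cf.~\cite{Te}. Equal sign fans are adapted, but not conversely. For instance, the fan of $\PP^n$ is adapted to any set of points, while for $n\ge2$ a non-zero equal sign character would give a non-constant morphism $\PP^n\to\PP^1$.

The next lemma adapts~\cite[Section~3]{DG1}. Let $\Lambda$ be the set of closures in $X_\Delta$ of the components of the intersections of layers of $\arr$, other than $T$.

\begin{lemma}\label{lem:adapted}
Let $\Delta$ be adapted to $\arr$.
\begin{enumerate}
\item Let $W\in\Lambda$ be the closure of $\kk(\Gamma,\phi)$. Then $W$ is the toric variety of the fan formed by the cones contained in $V_\Gamma$. It has an open neighbourhood $W\times T'$, with $T'$ a torus, in which it is a fibre of the projection to $T'$.
\item Near each point, $X_\Delta$ is an open subset of a product $B\times O$, with $O$ a torus, and $\Lambda$ is pulled back from an arrangement of layers in $O$.
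\end{enumerate}
\end{lemma}
\begin{proof}
Write $X_\sigma$ and $O_\sigma$ for the affine chart and the orbit of a cone $\sigma$. If $\sigma\not\subseteq V_\Gamma$, then $V_\Gamma$ misses the relative interior of $\sigma$. So some $\chi\in\Gamma$ is non-negative, and not identically zero, on $\sigma$. This character is regular on $X_\sigma$, vanishes on $O_\sigma$, and is a non-zero constant on the layer. Hence $W\cap O_\sigma=\emptyset$.

Thus $W$ lies in the union of the charts $X_\sigma$ with $\sigma\subseteq V_\Gamma$. Splitting off the subtorus parallel to the layer exhibits this open set as the product in (1).

For (2), let $x\in O_\sigma$. Write $X_\sigma=B\times O_\sigma$, where the projection to $O_\sigma$ is given by the characters that vanish on $\sigma$. If $W$ contains $x$, then $\Gamma$ vanishes on $\sigma$. So $W\cap X_\sigma$ is the preimage of a layer of $O_\sigma$. Remove the members of $\Lambda$ that miss $x$.
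\end{proof}

It follows that $\Lambda$ has the same intersection pattern as the layers in $T$, and that the normal bundles $N_{S,G}$ are trivial. Fix a building set of layers in $T$, and let $\GG$ be the set of their closures. Let $Y$ be the blowup of $X_\Delta$ along $\prod_{G\in\GG}I_G$. If $\Delta$ is smooth, then by (2) the preimage of the toric boundary and the $D_G$ together form a normal crossing divisor, as in~\cite{DG1}.

\begin{thm}\label{thm:singular}
Let $\Delta$ be any fan adapted to $\arr$; it need not be smooth, simplicial or complete. Then both parts of Theorem~\ref{thm:main} hold for $H^*(Y,\ZZ)$, with the pushforwards defined below, and the relations \textup{(R2)} read
\[
(\iota_*a)\,t_{S_0}+a\,(-z_G)^{d_S(G)}\,t_{S_0}.
\]
\end{thm}
\begin{proof}
Blowing up commutes with flat pullback. By Lemma~\ref{lem:adapted}(2), $Y$ is therefore locally the product of $B$ with a smooth model. So the $D_G$ are effective Cartier divisors satisfying~\eqref{eq:ideal}, and parts (1) and (2) of Proposition~\ref{prop:geometry} hold, transversality being understood in the smooth factor. Lemmas~\ref{lem:factors} and~\ref{lem:delres} can be read in $T$. By Lemma~\ref{lem:adapted}(1), the fan of $Z$ is adapted to $\GG''$, so the induction stays within the present class.

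Beyond these statements, Section~\ref{sec:ring} and the proof of Theorem~\ref{thm:main} use only (F1)--(F4). The only pushforwards in them are along intersections of Cartier divisors and along the inclusions $W\subset W_0$. We define these pushforwards and check what is needed.

A closed subvariety $E\subset M$ is a deformation retract of a neighbourhood. So a class $u\in H^k(M,M\setminus E)$ defines a map $H^*(E)\to H^{*+k}(M)$, $b\mapsto b\cup u$. We use the following classes.
\begin{itemize}
\item For an effective Cartier divisor $E$, let $u_E$ be the first Chern class of $\OO(E)$ with its trivialization off $E$.
\item For an intersection of divisors, take the product of their classes.
\item For $W\subset W_0$, apply Lemma~\ref{lem:adapted}(1) to $W_0$, and let $u_W$ be the pullback of the orientation class of the relevant point of $T'$.
\end{itemize}
The classes $u_E$ commute with pullback, are additive in $E$, and restrict to $c_1(\OO(E))$. This gives (F2), formula~\eqref{eq:restrict}, and the instances of (F1) used in~\eqref{eq:ind1} and~\eqref{eq:ind2}.

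Fact (F4) for $W\subset W_0$ follows from the identity $\beta^*u_W=(-\xi)^{d-1}\cup u_E$. This identity is pulled back from the blowup of a point in the smooth variety $T'$, where it holds.

It remains to prove (F3) for $\rho$. The map $\rho$ is proper and is an isomorphism over $Y'\setminus Y''$, so $H^*(Y',Y'')\simeq H^*(Y,D_Z)$. The map $q$ is a $\PP^{c-1}$-bundle, so $H^*(D_Z)=\bigoplus_{k=0}^{c-1}\xi^kq^*H^*(Y'')$ by the Leray--Hirsch theorem. In particular $q^*$ is injective, and the sequences of the two pairs yield a long exact sequence
\[
\cdots\to H^i(Y')\to H^i(Y)\to H^i(D_Z)/q^*H^i(Y'')\to\cdots .
\]
Since $e^*e_*(\xi^{k-1}q^*y)=\xi^kq^*y$, the classes $e_*(\xi^{k-1}q^*y)$ with $1\le k<c$ provide a section of the second map. This proves (F3).
\end{proof}

The fan $\{0\}$ is always adapted, so the theorem includes the models of the torus itself, cf.~\cite{Mo}. If $\arr$ consists of hypertori whose characters span $X^*(T)\otimes\mathbb{Q}$, the hyperplanes $V_\Gamma$ cut out an adapted fan. Every complete adapted fan refines it.

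\begin{exam}
The arrangement $xz^2=1$, $z=xy$, $xy^2=1$ is the running example of~\cite{GaPS}. There it is treated with a fan of $72$ rays, and the model has even Betti numbers $1,75,75,1$. The coarsest complete adapted fan has $6$ rays and $8$ simplicial maximal cones, and its toric variety has even Betti numbers $1,3,3,1$. With the same building set, the non-zero admissible functions are supported on two curves and four points. Each of these six layers contributes one class to $H^2$ and one to $H^4$. By Theorem~\ref{thm:singular}, the model has even Betti numbers $1,9,9,1$.
\end{exam}

\subsection{Intersection numbers and generation by divisors}
In this subsection $\Delta$ is smooth, complete and adapted. Then $P_{U,G}=(-z_G)^{d_U(G)}$, and constant terms become products of binomial coefficients.

\begin{prop}
Let $b\in H^*(X_\Delta)$ and $g\colon\GG\to\NN$. For a nested pair $(U,L)$ and $G\in U$, put $\epsilon_U(G)=\sum_{B\in U,\,B\supseteq G}(g(B)-d_U(B))$. Then
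\[
\int_Y\pi^*b\cdot\tau^g=\sum_{(U,L)}(-1)^{|U|+\codim L}\prod_{G\in U}\binom{\epsilon_U(G)-g(G)}{\epsilon_U(G)}\int_Lb .
\]
The sum is over the nested pairs such that $U\supseteq\supp g$, $\epsilon_U\geq0$, and $\epsilon_U$ vanishes on the minimal members of $U$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:push} with $S=\emptyset$. By~\eqref{eq:codim}, the signs in the $P_{U,G}$ contribute $(-1)^{\codim L}$.

By Lemma~\ref{lem:factors}, two incomparable members of $U$ are transversal. Hence the members of $U$ strictly contained in $G$ form a chain. After specialization we have $z_G=t_G+z_{G^-}$, where $G^-$ is the largest member of that chain, and $z_{G^-}=0$ if $G$ is minimal.

Eliminate the variables from the top down. When we reach $t_G$, it occurs only in the factor $t_G^{g(G)}(t_G+z_{G^-})^{\epsilon-g(G)}$, where $\epsilon=\epsilon_U(G)$. The constant term of this factor is $\binom{\epsilon-g(G)}{\epsilon}z_{G^-}^{\epsilon}$ if $\epsilon\geq0$, and zero otherwise. The power of $z_{G^-}$ passes to the next step, and the formula follows.
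\end{proof}

The restriction $H^*(X_\Delta)\to H^*(W)$ is surjective for every $W\in\Lambda$. Indeed, by Lemma~\ref{lem:adapted}(1) each toric divisor of $W$ is the restriction of a toric divisor of $X_\Delta$. For each $f$ such that some $(f,W)$ is admissible, choose one such $W$ and a set $\Theta_f\subset H^*(X_\Delta)$ that restricts bijectively to a basis of $H^*(W)$. The products $\pi^*b\cdot\tau^f$, with $b\in\Theta_f$, are the elements $b\,m_f$ of~\cite{GaPS}.

\begin{thm}\label{thm:divisors}
Let $\Delta$ be smooth, complete and adapted to $\arr$. The following are equivalent.
\begin{enumerate}
\item[(a)] The products $\pi^*b\cdot\tau^f$, with $b\in\Theta_f$, form a $\ZZ$-basis of $H^*(Y)$.
\item[(b)] The ring $H^*(Y)$ is generated by $H^2(Y)$.
\item[(c)] For each $f$ there is at most one $W$ such that $(f,W)$ is admissible.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (c), and let $(f,W)$ be admissible with support $S$. The numbers $d_S(G)$ do not depend on the component, so the other components of $\scap S$ do not give nested pairs. Hence $\pi^*b\cdot\tau^f=\Phi(b|_W\,t^f)$, and (a) follows from Theorem~\ref{thm:main}. Next, (a) implies (b), because $H^*(X_\Delta)$ is generated by divisors.

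Assume (b), and suppose that $(f,W_1)$ and $(f,W_2)$ are admissible, with support $S$ and $W_1\neq W_2$. By Theorem~\ref{thm:main}, $H^2(Y)$ is spanned by $H^2(X_\Delta)$ and the $\tau_G$. So $H^*(Y)$ is spanned by the classes $y=\pi^*b\cdot\tau^g$. We show that $\kappa_{f,W_1}(y)$ and $\kappa_{f,W_2}(y)$ have the same component in $H^0=\ZZ$. This is a contradiction, because these components are $1$ and $0$ for the class $\Phi(1_{W_1}t^f)$.

In Theorem~\ref{thm:table}, only pairs of the form $(U,W_i)$ contribute to $H^0(W_i)$. Their contributions depend only on $U$, $f$, $g$ and the degree zero part of $b$. So it suffices to show that, if $(U,W_1)$ is a nested pair with $U\supseteq S$, then so is $(U,W_2)$.

By Lemma~\ref{lem:factors}, the minimal members of $S$ are the factors of both $W_1$ and $W_2$. Hence a member of $\GG$ contains $W_1$ if and only if it contains $W_2$. Moreover, every member of $U$ contains one of these factors, so $\scap U=\scap S$ and $(U,W_2)$ is a pair. Let $K\subseteq U$ be an antichain with $|K|\geq2$. If the component of $\scap K$ containing $W_2$ belonged to $\GG$, it would also contain $W_1$, and $(U,W_1)$ would not be nested. So $(U,W_2)$ is nested.
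\end{proof}

If $\GG$ is well-connected, then $\scap S$ is connected for every nested pair $(S,W)$, so (c) holds. This recovers~\cite[Theorem~4.7]{GaPS}. Condition (c) is strictly weaker: for instance, it holds whenever $\GG$ consists of hypertori, however disconnected their intersections are. It fails for the building set formed by two layers of codimension two that meet transversally in several components.

\end{document}
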